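\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ii}{\mathbb{I}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\ve}{\varepsilon}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\mt}{\mathcal{T}}
\newcommand{\mw}{\mathcal{W}}

\begin{document}
\title[Concentration with arbitrary margins]{Concentration inequalities for random matrices of zeros and ones with arbitrary margins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be uniform among the $m\times n$ matrices of zeros and ones with given row and column sums. We show that, for every choice of these sums, the largest variance of a Lipschitz function of $X$ equals the sum of the variances of the entries, up to a factor $O(\log^4(mn))$. A tail bound holds at the same scale. The proof constructs an exchangeable pair from switches with suitably chosen rates.
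\end{abstract}
\maketitle

\section{Introduction and results}\label{intro}
Chatterjee \cite{chatterjee} showed how to obtain concentration inequalities for dependent variables from an exchangeable pair. His first example was a linear function of a random permutation matrix, that is, of a uniform matrix of zeros and ones whose row and column sums all equal one. Here we allow arbitrary row and column sums and arbitrary Lipschitz functions. This is the model of a random bipartite graph with given degrees, and the null model of the exact conditional tests for binary tables \cite{besag}. It is hard to treat in general because some parts of the matrix may be sparse, others dense, and others almost frozen.

We begin with the concentration theorem and two companion results. Next come the abstract theorem from which they follow, its simplest instance, and a review of earlier work. Section \ref{proofs} contains the proofs. Throughout, $C$, $c$ and $C_0,C_1,\ldots$ are positive absolute constants.

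\subsection{Matrices with fixed margins}
Let $\Omega$ be the set of $m\times n$ matrices of zeros and ones with prescribed row and column sums. Assume that $|\Omega|\ge 2$, and let $X$ be uniform on $\Omega$. A \emph{switch} replaces a submatrix $\bigl(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\bigr)$ by $\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$, or conversely. Switches connect $\Omega$ \cite{ryser}. Call $f:\Omega\to\mathbb{R}$ \emph{Lipschitz} if no switch changes it by more than $1$. Put
\[
\sigma^2:=\sum_{i=1}^m\sum_{x=1}^n\var(X_{ix}).
\]
\begin{thm}\label{main}
For all margins,
\[
\frac{\sigma^2}{16}\le \sup_{f\ \mathrm{Lipschitz}}\var f(X)\le C\sigma^2\log^4(mn).
\]
Moreover, for every Lipschitz $f$ and every $L\ge\log(mn)$,
\[
\pp\bigl\{|f(X)-\ee f(X)|\ge C(L^3\sigma+L^6)\bigr\}\le e^{-L}.
\]
\end{thm}
\noindent Up to logarithms, then, the entries obey the same bounded differences inequality as independent variables with the same means. Nothing is assumed about regularity, density or stability of the margins. Entries that are nearly frozen, whether at zero or at one, contribute almost nothing to the bound.

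The theorem has limitations. We have not removed the logarithms, the tail is stretched exponential rather than gaussian, and graphs that are not bipartite are not covered.

\subsection{Bipartite graphs with given degrees}
Since $\sigma^2$ is at most the number of ones, the theorem gives a bound that can be read off the degree sequence.
\begin{prop}\label{graphs}
Let $G$ be a uniform simple bipartite graph with any prescribed positive degrees and $M\ge2$ edges. If $f$ changes by at most $1$ when an edge is added or deleted, then $\var f(G)\le CM\log^4M$.
\end{prop}
\noindent Examples are the number of components, the size of a largest matching, the rank of $X$, and the analogue $\sum w_{ix}X_{ix}$ of Hoeffding's statistic with $|w_{ix}|\le 1$.

\subsection{The fastest switch chain}
Consider continuous time Markov chains on $\Omega$ that move by single switches and are reversible for the uniform law. Define the \emph{cost} of such a chain as its relaxation time multiplied by its mean jump rate. This is the number of switches that it makes in one relaxation time.
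\begin{prop}\label{chain}
Every such chain has cost at least $\sigma^2/8$. For all margins, there is one whose cost is at most $C\sigma^2\log^4(mn)$.
\end{prop}

\subsection{The abstract result}\label{theory}
Order the rows so that their sums satisfy $r_1\ge\cdots\ge r_m$. Let $n_{ij}$ be the number of columns $x$ with $X_{ix}=1$ and $X_{jx}=0$. The \emph{pool} $P_{ij}$ is the set of columns in which rows $i$ and $j$ differ, and $N_{ij}=n_{ij}+n_{ji}$ is its size. For $i<j$, a column $x\in P_{ij}$ is \emph{inverted} if $X_{jx}=1$, and \emph{aligned} otherwise. Write $X^{ij}_{xy}$ for the result of switching an inverted column $x$ with an aligned column $y$ in these rows.

The \emph{slice} of $(i,j)$ consists of the matrices that agree with $X$ in all other rows. On it $P_{ij}$ is constant, and the inverted columns form a uniform subset of $P_{ij}$ of size $n_{ji}\le N_{ij}/2$. Fixing all rows except $i,j,k$ gives a \emph{fibre}. Let $\ee_{ijk}$ denote the average over the fibre, and let $W_{ijk}$ be the number of columns in which these three rows are not all equal.

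The idea is to slow down a switch in column $x$ in proportion to the number of other rows that could stand in for $i$ or $j$ in that column. One small configuration needs separate treatment. Call the slice \emph{special} if $r_i=r_j$ and $N_{ij}=4$. In this case a third row is \emph{tied} to $(i,j)$ if it has the same sum and agrees with both rows outside $P_{ij}$. Each of $i$, $j$ and the tied rows splits $P_{ij}$ into two pairs. We call this splitting, which is one of three possibilities, the \emph{type} of the row. Let $t_{ij}$ be the minimum, over the three types, of the number of tied rows of that type. Let $\chi_{ij}$ be the indicator that the type of row $i$ attains the minimum. On other slices no row is tied, $t_{ij}=0$ and $\chi_{ij}=1$.

Fix $\Lambda\ge1$. For $i<j$ and $x\in P_{ij}$, a row $k$ is a \emph{witness} if it is not tied, $W_{ijk}\le 3N_{ij}$, and one of the following holds:
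\begin{gather*}
k<i,\quad X_{kx}=0,\quad r_k-r_i\le\Lambda(1+\ee_{ijk}n_{ik});\\
k>j,\quad X_{kx}=1,\quad r_j-r_k\le\Lambda(1+\ee_{ijk}n_{kj}).
\end{gather*}
Define
\[
\Gamma_{ij}(x):=1+t_{ij}+\#\{\text{witnesses}\},\qquad
D:=\sum_{i<j}\ \sum_{x\text{ inverted}}\frac{\chi_{ij}}{\Gamma_{ij}(x)}.
\]
Note that $\Gamma_{ij}(x)$ is constant on the slice. Finally, let $X^*_{ix}:=\ii\{\ee X_{ix}>1/2\}$, and let $R$ be the number of entries in which $X$ differs from $X^*$.

\begin{thm}\label{abstract}
The following hold for all margins.
\begin{enumerate}
\item[$(i)$] For every $\Lambda\ge 1$ and every $f:\Omega\to\mathbb{R}$,
\[
\var f(X)\le C\Lambda\,\ee\sum_{i<j}\ \sum_{x\ \mathrm{inverted}}\ \sum_{y\ \mathrm{aligned}}\frac{(f(X)-f(X^{ij}_{xy}))^2}{N_{ij}\Gamma_{ij}(x)}.
\]
\item[$(ii)$] If $L\ge C_0\log(mn)$ is an integer and $\Lambda=2500L$, then
\[
\pp\{D> CL^3R\}\le e^{-L}.
\]
\end{enumerate}
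\end{thm}
\noindent The expectation in $(i)$ is the Dirichlet form of the reversible chain that performs each switch at rate
\begin{equation}\label{rates}
\frac1{N_{ij}}\Bigl(\frac1{\Gamma_{ij}(x)}+\frac1{\Gamma_{ij}(y)}\Bigr).
\end{equation}
Two successive observations of this chain in equilibrium form our exchangeable pair.

\subsection{Simplest example}
Let $X$ be an $n\times n$ permutation matrix. Each pool has two columns and $W_{ijk}=3$. The witnesses for $(i,j)$ are exactly the rows $k<i$, so $\Gamma_{ij}=i$. With $\Lambda=1$, part $(i)$ gives
\[
\var f(X)\le C\sum_{i<j}\frac1i\le Cn\log n
\]
for Lipschitz $f$. The sharp bound is of order $n$ \cite{maurey}. Without the weights $\Gamma_{ij}$, the same computation would give $n^2$.

\subsection{Earlier work}
For regular graphs of small degree, concentration of switch-Lipschitz functions is classically derived from the pairing model \cite{wormald}. Tikhomirov and Youssef \cite{ty} proved sharp functional inequalities for sparse regular bipartite graphs. Isaev and McKay \cite{im} obtained concentration of edge counts for a class of dense degree sequences. For arbitrary margins, Barvinok \cite{barvinok} represents $X$ as a matrix of independent entries conditioned on an event of probability at least $(mn)^{-C(m+n)}$. For functions that are Lipschitz in the entries, this gives deviations of order $\sqrt{mn(m+n)\log(mn)}$.

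The closest work is that of Fu, Qin and Wang \cite{fqw}, who proved the Kannan--Tetali--Vempala conjecture for these matrices. (See \cite{openai} for mixing on graphs that are not bipartite.) They show that $\var f$ is at most the sum over $i<j$ of the mean variance on the slice of $(i,j)$. For Lipschitz $f$ and a matrix with $M$ ones, this gives $\var f\le C\min(m,n)M$. Theorem \ref{main} replaces the factor $\min(m,n)$ by a power of a logarithm, and replaces $M$ by $\sigma^2$.

We take three things from \cite{fqw}: the reduction to three rows by squaring, which goes back to Caputo \cite{caputo}; the description of three rows by colourings; and the decomposition into harmonic polynomials. The inequality $\Sigma\le2$ in Lemma \ref{three} is theirs. What is new is a quantitative remainder in that inequality, and the estimate of these remainders in part $(ii)$. We exploit the remainder by the duality familiar from Brascamp--Lieb inequalities \cite{helffer}. The pairing of two copies in Lemma \ref{counts} is in the spirit of McQuillan's windability \cite{mcquillan}, and the passage from variance to tails follows Gromov and Milman \cite{gm}.

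\section{Proofs}\label{proofs}
We first deduce the three results above from Theorem \ref{abstract}. We then prove its part $(ii)$, and lastly part $(i)$.
\vskip.1in
\noindent{\bf Proof of Theorem \ref{main}.}
For any signs $\ve_{ix}$, the function $\frac14\sum\ve_{ix}X_{ix}$ is Lipschitz. Its variance, averaged over independent uniform signs, is $\sigma^2/16$. This is the lower bound.

Observe that $\ee R\le2\sigma^2$. Also $\sigma^2\ge1$, because two independent copies of $X$ differ in at least four entries with probability at least $1/2$, and their mean Hamming distance is $2\sigma^2$.

Let $g$ be Lipschitz. Let $\vartheta$ be the indicator that $g$ is not constant on the matrices within two switches of $X$. The expectation in Theorem \ref{abstract}$(i)$, for $g$, is at most $3\ee(D\vartheta)$. This is clear on slices that are not special. A special slice has diameter two, and on it
\begin{equation}\label{special}
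\pp\{x\text{ inverted}\mid\text{slice}\}\le 3\,\pp\{x\text{ inverted},\ \chi_{ij}=1\mid\text{slice}\}.
\end{equation}
Since $D\le m^2n$, the two parts of Theorem \ref{abstract} give
\begin{equation}\label{key}
\var g\le CL^4\,\ee(R\vartheta)+e^{-L/2}
\end{equation}
for every integer $L\ge C_1\log(mn)$. The smallest such $L$ gives the variance bound.

For the tail, let $t$ be at least a median of $g$ and let $s\ge2$. Applying \eqref{key} to $\min((g-t)_+,s)$, we get
\begin{equation}\label{level}
\tfrac12s^2\,\pp\{g\ge t+s\}\le CL^4\,\ee(R;\ t-2<g<t+s+2)+e^{-L/2}.
\end{equation}
First take $g=R/4$, which is Lipschitz and has a median at most $\sigma^2$. Put $T=C_2(\sigma^2+L^6)$, $s=T/(4L)$ and $t_k=\sigma^2+k(s+2)$. If $C_2$ is large, then $t_L+2\le T$, and \eqref{level} with $t=t_k+2$ gives
\[
\pp\{g\ge t_{k+1}\}\le\tfrac14\pp\{g\ge t_k\}+e^{-L/2},\qquad 0\le k<L.
\]
Hence $\pp\{R\ge4T\}\le2e^{-L/2}$.

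Now take $g=\pm f$ and $s=C_3L^2\sqrt T$. The expectation in \eqref{level} is at most $4T\pp\{g>t-2\}+2mne^{-L/2}$. Therefore
\[
\pp\{g\ge t+s\}\le\tfrac14\pp\{g>t-2\}+e^{-L/4}.
\]
Iterating $L$ times shows that $g$ exceeds its median by $L(s+2)\le C(L^3\sigma+L^6)$ with probability at most $2e^{-L/4}$. The mean and the median differ by at most $(2\var f)^{1/2}$. Replacing $L$ by a constant multiple of itself completes the proof.\hfill$\Box$
\vskip.2in
\noindent{\bf Proof of Proposition \ref{graphs}.}
The function $f/4$ is Lipschitz, $\sigma^2\le M$, and $m,n\le M$.\hfill$\Box$
\vskip.2in
\noindent{\bf Proof of Proposition \ref{chain}.}
The Dirichlet form of a Lipschitz function is at most half the mean jump rate. So the first claim follows from the lower bound in Theorem \ref{main}. For the second, use the rates \eqref{rates} with $L=\lceil C_1\log(mn)\rceil$ and $\Lambda=2500L$. The relaxation time is at most $CL$ by Theorem \ref{abstract}$(i)$. By \eqref{special} and Theorem \ref{abstract}$(ii)$, the mean jump rate is at most $6\ee D\le CL^3\sigma^2$.\hfill$\Box$
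\vskip.2in
Both parts of Theorem \ref{abstract} use the following description of a fibre. Name its rows $1,2,3$, with $r_1\ge r_2\ge r_3$. Let $A$ be the set of columns with exactly one $1$ in these rows, and $B$ the set with exactly two. Put $\alpha=|A|$, $\beta=|B|$ and $W=\alpha+\beta$. \emph{Colour} each column of $A\cup B$ by the row that differs from the other two. Let $a_i$ and $b_i$ count the columns of colour $i$ in $A$ and in $B$, and let $s_i=a_i+b_i$. Then $n_{ij}=a_i+b_j$ and $N_{ij}=s_i+s_j$.

The fibre consists of all colourings with prescribed values of $\delta_i=a_i-b_i$, and $\delta_i-\delta_j=r_i-r_j$. Thus $a=(a_1,a_2,a_3)$ has the law
\begin{equation}\label{bessel}
\pp(a)\ \propto\ \prod_{i=1}^3\frac1{a_i!\,(a_i-\delta_i)!},\qquad a_1+a_2+a_3=\alpha,
\end{equation}
with the convention that the reciprocal factorial of a negative integer is zero. Given the third row, the ones of row $i$ form a uniform subset of $P_{ij}$ of size $n_{ij}$. Consequently, on the fibre,
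\begin{equation}\label{means}
\ee a_1\ge\ee a_2\ge\ee a_3,\qquad \ee b_1\le\ee b_2\le\ee b_3.
\end{equation}

The factors in \eqref{bessel} are log-concave, and convolution preserves this property. So each $a_i$ has a log-concave law. If $Y\ge0$ is an integer variable with a log-concave law, then so is its survival function, and $\pp\{Y\ge tq\}\le\pp\{Y\ge q\}^t$ for positive integers $t,q$. Taking $q=\lceil2\ee Y+1\rceil$, and then the least $q$ with $\pp\{Y\ge q\}\le5/6$, we obtain
\begin{equation}\label{logconc}
\pp\{Y\ge4L(\ee Y+1)\}\le4^{-L},\qquad \pp\{Y+1\ge(\ee Y+1)/7\}\ge5/6.
\end{equation}
\vskip.1in
\noindent{\bf Proof of Theorem \ref{abstract}$(ii)$.}
Call rows $k<i$ \emph{$\lambda$-far} if $n_{ki}\ge\lambda(n_{ik}+L)$. A \emph{ladder} consists of a column $x$ and rows $i_0<\cdots<i_L$ such that consecutive rows are $400$-far, $X_{i_Lx}=1$, and $X_{i_tx}=0$ for $t<L$. We claim that
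\begin{equation}\label{ladder}
\pp\{X\text{ contains a ladder}\}\le2m^2n\,4^{-L}.
\end{equation}

Fix $x$, $i_0$ and $i_L$. Split the other columns into sets $\mt$ and $\mw$, and use superscripts for counts restricted to these sets. Call the split \emph{balanced} for $X$ if both $n^{\mt}_{ki}$ and $n^{\mw}_{ki}$ are at least $n_{ki}/4-L$ for all $k\ne i$. By Hoeffding's inequality, a uniformly random split is balanced for any given $X$ with probability at least $1/2$. Hence some fixed split is balanced for at least half of the matrices having a ladder with these $x,i_0,i_L$. Let $\mathcal{B}$ be the set of such matrices.

For $X\in\mathcal{B}$, some sequence $i_0<\cdots<i_L$ has the required pattern in column $x$ and satisfies
\[
n^{\mt}_{i_{t-1}i_t}\ge99y_t,\qquad\text{where } y_t:=n^{\mt}_{i_ti_{t-1}}+L,\quad 1\le t\le L.
\]
Take the lexicographically first one. It is determined by the columns in $\mt\cup\{x\}$. Balance gives $n^{\mw}_{i_{t-1}i_t}\ge23y_t$ and $n^{\mw}_{i_ti_{t-1}}\le4y_t$.

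For $t=L,\ldots,1$ in turn, switch rows $i_{t-1}$ and $i_t$ in column $x$ and in a currently aligned column of $\mw$. There are at least $23y_t-1$ choices at step $t$. Just after this step, the two rows have at most $4y_t+2$ inverted columns in $\mw$. The final matrix has the same columns in $\mt$ as $X$, and its column $x$ is the original one with a $1$ moved from $i_L$ to $i_0$. It therefore determines the sequence of rows and the numbers $y_t$. Undoing the steps, we see that it arises in at most $\prod(4y_t+2)$ ways. Thus
\[
\frac{|\mathcal{B}|}{|\Omega|}\le\prod_{t=1}^L\frac{4y_t+2}{23y_t-1}\le4^{-L},
\]
which proves \eqref{ladder}.

On a fibre, $n_{21}=\alpha-a_3-\delta_1$ has a log-concave law. Consider the event that
\begin{enumerate}
\item[(a)] no matrix within one switch of $X$ contains a ladder, and
\item[(b)] $n_{ik}\le4L(1+\ee_{ijk}n_{ik})$ for all $k<i<j$,
\end{enumerate}
and that the same holds for the complementary matrix with its rows in reverse order. By \eqref{logconc} and \eqref{ladder}, this event fails with probability at most $(mn)^C4^{-L}\le e^{-L}$. Assume that it holds.

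Fix an entry $X_{jx}=1$ and let $Z=\{i<j:X_{ix}=0\}$. The set $Z$ contains no sequence $i_0<\cdots<i_L$ with consecutive rows $500$-far. Otherwise, switching $x$ with an aligned column of $(i_L,j)$ would produce a ladder; such a column exists because $r_{i_L}\ge r_j$. Assign to $i\in Z$ the length of the longest sequence in $Z$ that ends at $i$ and has consecutive rows $500$-far. Divide $Z$ into classes according to this length and to $\lfloor\log_2N_{ij}\rfloor$. There are at most $CL^2$ classes.

Let $k<i$ belong to the same class. They are not $500$-far, so (b) gives
\[
r_k-r_i\le500(n_{ik}+L)\le\Lambda(1+\ee_{ijk}n_{ik}).
\]
Also $W_{ijk}\le N_{kj}+N_{ij}\le3N_{ij}$. So $k$ is a witness for $(i,j)$ and $x$ unless it is tied. If it is tied, then $N_{kj}\ge4$ forces row $k$ to equal row $i$. When $\chi_{ij}=1$ there are at most $t_{ij}$ such rows. Hence, when $\chi_{ij}=1$, the number $\Gamma_{ij}(x)$ is at least the rank of $i$ in its class. Summing harmonic series,
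\[
\sum_{i<j:\,X_{ix}=0}\frac{\chi_{ij}}{\Gamma_{ij}(x)}\le CL^3.
\]
By complementation, the same bound holds for the sum over $j>i$ with $X_{jx}=1$ when an entry $X_{ix}=0$ is fixed.

Averaging over slices shows that $\ee X_{ix}\ge\ee X_{jx}$ for $i<j$. So the columns of $X^*$ are nonincreasing. Whenever $x$ is inverted for $(i,j)$, one of the entries $(i,x)$ and $(j,x)$ therefore differs from $X^*$. Charging each term of $D$ to such an entry gives $D\le CL^3R$.\hfill$\Box$
\vskip.2in
Part $(i)$ needs three lemmas. We use the following standard facts; see \cite{fm}. For a set $P$ of size $N$ and $0\le d\le N/2$, let $\mh_d(P)$ be the span of the polynomials $\prod_{t=1}^d(z_{x_t}-z_{y_t})$ with $2d$ distinct indices in $P$. Its elements are the homogeneous multilinear polynomials of degree $d$ annihilated by $\sum_x\partial/\partial z_x$. The spaces $\mh_d(P)$ are inequivalent, absolutely irreducible representations of the symmetric group of $P$. The functions on the $s$-subsets of $P$ form the orthogonal sum of the $\mh_d(P)$ with $d\le\min(s,N-s)$.

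Apply this to a slice with pool $P$, where $z_x$ indicates that $x$ is inverted. By Schur's lemma, we can rescale the coefficients of a function $v$, degree by degree, to numbers $\hat v(T)$, $T\subseteq P$, with $\ee v^2=\sum_T\hat v(T)^2$. They satisfy
\begin{equation}\label{harm}
\sum_{x\notin T}\hat v(T\cup\{x\})=0\quad\text{for every }T.
\end{equation}
Define
\[
U_x(v):=\sum_{T\ni x}\hat v(T)^2,\qquad V_x(v):=\sum_{T\ni x}\frac{\hat v(T)^2}{|T|^2}.
\]
\begin{lmm}\label{slice}
On a slice, with $\pi_{xy}$ the transposition of $x$ and $y$:
\begin{enumerate}
\item[(a)] $\sum_xV_x(v)\le\var v$ and $\cov(f,v)\le\sum_x\sqrt{U_x(f)V_x(v)}$.
\item[(b)] $U_x(v)\le N^{-1}\sum_y\ee(v-v\circ\pi_{xy})^2$.
\item[(c)] If $l\ge1$, $v$ is invariant under the permutations of $S\subseteq P$, and $\hat v(T)=0$ for $0<|T|<l$, then
\[
\sum_{x\in S}V_x(v)\le\frac{4|P\setminus S|}{Nl}\var v.
\]
\end{enumerate}
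\end{lmm}
\begin{proof}
The first claim in (a) is immediate. For the second, apply Cauchy--Schwarz to $\cov(f,v)=\sum_x\sum_{T\ni x}\hat f(T)\hat v(T)/|T|$.

If $x\in T$ and $|T|=d$, then \eqref{harm} gives
\[
(N-d+1)\hat v(T)=\sum_{y\notin T}\bigl(\hat v(T)-\hat v(\pi_{xy}T)\bigr).
\]
As $d\le N/2$, part (b) follows by Cauchy--Schwarz and summation over $T\ni x$.

For (c), it suffices to show that in each degree $d$,
\[
\sum_{|T|=d}|T\cap S|\,\hat v(T)^2\le\frac{4d|P\setminus S|}{N}\sum_{|T|=d}\hat v(T)^2.
\]
This is trivial if $|S|<3N/4$. Otherwise let $|T'|=d-1$, so that $|S\setminus T'|\ge N/4$. The numbers $\hat v(T'\cup\{x\})$, $x\in S\setminus T'$, are all equal. By \eqref{harm} and Cauchy--Schwarz,
\[
\sum_{x\in S\setminus T'}\hat v(T'\cup\{x\})^2\le\frac{4|P\setminus S|}N\sum_{y\notin S\cup T'}\hat v(T'\cup\{y\})^2.
\]
Now sum over $T'$.
\end{proof}

The next lemma concerns the law \eqref{bessel} with arbitrary integers $\delta_i$, in any order.
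\begin{lmm}\label{counts}
Let $a,a'$ be independent with law \eqref{bessel}. Put
\[
\tau_i=a_i+a_i'-\delta_i=\frac{s_i+s_i'}2,\qquad \rho_i=\frac{\max(\tau_i,1)}{\tau_1+1}.
\]
For functions $g_i=g_i(a_i)$, let $G=g_2+g_3-g_1$ and
\[
\Phi=\sum_i\var g_i-2\sum_{i<j}\cov(g_i,g_j).
\]
Then $\Phi\ge0$, and
\[
\ee\bigl[\omega\,(G(a)-G(a'))^2\bigr]\le C\Phi
\]
with $\omega=\min(1,\rho_2,\rho_3)$. If $g_1=0$, the same holds with $\omega=\min(1,\max(\rho_2,\rho_3))$.
\end{lmm}
\begin{proof}
Vandermonde's identity gives
\[
\frac1{a_i!\,b_i!\,a_i'!\,b_i'!}=\sum_{p_i}\frac1{\tau_i!\,p_i!\,(p_i-\delta_i)!\,(a_i-p_i)!\,(a_i'-p_i)!}.
\]
With $h=\alpha-\sum p_i$, we also have
\[
\prod_i\frac1{(a_i-p_i)!\,(a'_i-p_i)!}=\frac1{h!}\sum\prod_{i,j}\frac1{\mu_{ij}!},
\]
where the sum is over the nonnegative integer $3\times3$ tables $(\mu_{ij})$ with row sums $a_i-p_i$ and column sums $a_j'-p_j$.

Regard $e_{ij}=\mu_{ij}+\mu_{ji}$ as the size of a set $E_{ij}$ of parallel edges joining $i$ and $j$. The two identities show that $(a,a')$ can be generated as follows. Choose $\zeta=(p_i,\mu_{ii},e_{ij})$ with total $\sum(p_i+\mu_{ii})+\sum_{i<j}e_{ij}$ equal to $\alpha$, with probability proportional to
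\[
w(\zeta)=\frac1{h!}\prod_i\frac1{\tau_i!\,p_i!\,(p_i-\delta_i)!\,\mu_{ii}!}\prod_{i<j}\frac{2^{e_{ij}}}{e_{ij}!}.
\]
Here $\tau_i=2(p_i+\mu_{ii})+\deg i-\delta_i$. Orient the edges by independent fair coins. Then $a_i$ is $p_i+\mu_{ii}$ plus the outdegree of $i$, and $a_i'$ is $p_i+\mu_{ii}$ plus the indegree.

Given $\zeta$, the variable $g_i(a_i)-g_i(a_i')$ is a symmetric odd function of the signs indicating whether each edge at $i$ points away from $i$. Its Fourier--Walsh coefficient on a set of $d$ edges at $i$ is a number $\varphi_i$ depending only on $d$, $p_i+\mu_{ii}$ and $\deg i$. It vanishes for even $d$. The signs of an edge at its two ends are opposite. So Parseval's identity gives
\begin{equation}\label{parseval}
2\Phi=\ee\Bigl[\sum_{i<j}\ \sum_{S\subseteq E_{ij}}(\varphi_i+\varphi_j)^2+\sum_i\ \sum_{S\text{ mixed at }i}\varphi_i^2\Bigr],
\end{equation}
where a mixed set consists of edges at $i$ and contains edges to both other vertices. In particular $\Phi\ge0$.

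The expansion of $\ee[(G(a)-G(a'))^2\mid\zeta]$ is the same, except that the sets $S\subseteq E_{23}$ contribute $(\varphi_2-\varphi_3)^2$. Since $\omega\le1$ is a function of $\zeta$, only these terms need to be bounded.

Let $\xi$ have total $\alpha-1$. Define $w(\xi)$ by the same formula, still with $h=\alpha-\sum p_i$, and put $\kappa_i=1/(\tau_i(\xi)+1)$. If $\zeta$ is obtained by adding an edge $ij$ to $\xi$, then
\[
e_{ij}(\zeta)\,w(\zeta)=2\kappa_i\kappa_j\,w(\xi).
\]
The coefficient $\varphi_i$ in $\zeta$ does not depend on the other end $j$ of the new edge. Moreover, if the new edge is $23$, then $\rho_2=\kappa_1/\kappa_2$ and $\rho_3=\kappa_1/\kappa_3$.

Fix $d$, and use this identity to write all sums as sums over $\xi$ with weight $2w(\xi)\binom{e_{23}(\xi)}{d-1}$. The terms to be bounded become
\[
\omega\kappa_2\kappa_3(\varphi_2-\varphi_3)^2/d.
\]
For $d=1$, the right side of \eqref{parseval} supplies
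\[
\kappa_1\kappa_2(\varphi_1+\varphi_2)^2+\kappa_1\kappa_3(\varphi_1+\varphi_3)^2+\kappa_2\kappa_3(\varphi_2+\varphi_3)^2.
\]
For $d>1$, the sets with at most one edge outside $E_{23}$ supply
\[
\kappa_1\kappa_2\varphi_2^2+\kappa_1\kappa_3\varphi_3^2+\kappa_2\kappa_3(\varphi_2+\varphi_3)^2/d.
\]
For the first choice of $\omega$, the number $\omega\kappa_2\kappa_3$ is at most both $\kappa_1\kappa_2$ and $\kappa_1\kappa_3$, and the claim follows. For the second choice, $\varphi_1=0$, and $\omega\kappa_2\kappa_3$ is at most $\kappa_2\kappa_3$ and at most $\kappa_1\kappa_i$ for some $i\in\{2,3\}$. Then use $(\varphi_2-\varphi_3)^2\le8\varphi_i^2+2(\varphi_2+\varphi_3)^2$.
\end{proof}
\noindent We will apply the lemma in the following form. If $\omega\ge\omega_0(a')\ge0$, then conditioning on $a'$ gives
\begin{equation}\label{use}
\ee\omega_0\cdot\var G\le C\Phi.
\end{equation}

Return to a fibre with $r_1\ge r_2\ge r_3$. Let $E_i$ now denote conditional expectation given row $i$, and put $\Sigma=E_1+E_2+E_3$. Call the fibre \emph{degenerate} if $\alpha=\beta=2$ and all $\delta_i$ vanish. A degenerate fibre has exactly one slice of $(2,3)$ with $N_{23}=4$, and on that slice row $1$ is tied. Let $\Pi$ be the orthogonal projection onto the function that equals $(z_x-z_{x'})(z_y-z_{y'})$ on this slice and zero elsewhere, where $A=\{x,x'\}$ and $B=\{y,y'\}$. Define
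\[
\mg(u):=\begin{cases}
\ee\Bigl[\ii\{W\le3N_{23}\}\displaystyle\sum_{x\in A\cap P_{23}}V_x(u)\Bigr]&\text{if the fibre is not degenerate,}\\[3ex]
\|(1-E_1-\Pi)u\|^2&\text{if it is.}
\end{cases}
\]
Here $V_x$ is computed on the slice of $(2,3)$.

\begin{lmm}\label{three}
On functions with mean zero on the fibre, $\Sigma\le2$. If $r_1-r_2\le\Lambda(1+\ee n_{21})$, then every such function $u$ satisfies
\[
\mg(u)\le C\Lambda\,\langle u,(2-\Sigma)u\rangle.
\]
\end{lmm}
\begin{proof}
The nonnegative quadratic form $\mg$ is at most $\|u\|^2$, and it is unchanged by adding a function of row $1$. For mean zero functions $f_i$ of row $i$, put
\[
\Phi=2\sum\|f_i\|^2-\Bigl\|\sum f_i\Bigr\|^2,\qquad G=f_2+f_3-f_1.
\]
We will show that
\begin{equation}\label{goal}
\Phi\ge0,\qquad\mg(G)\le C\Lambda\Phi,
\end{equation}
using the hypothesis on $r_1-r_2$ only for the second inequality.

This suffices. The first inequality gives $\Sigma\le2$ by duality. For $f_i=E_iu$ we have $\Phi=\langle u,\Sigma(2-\Sigma)u\rangle$ and $\mg(\Sigma u)=\mg(G)$. Both $\Phi$ and $\|(2-\Sigma)u\|^2$ are at most $2\langle u,(2-\Sigma)u\rangle$. The lemma then follows from $2u=\Sigma u+(2-\Sigma)u$.

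Every function of row $i$ is a sum of terms $h_i\,g_i(a_i)$. Here $h\in\mh_k(A)\otimes\mh_l(B)$ for some $k,l$, and $h_i$ is the value of $h$ at the indicator of colour $i$. The forms in \eqref{goal} are invariant under permutations of $A$ and of $B$. By Schur's lemma, distinct $(k,l)$, and orthogonal $h$ with the same $(k,l)$, contribute no cross terms. For given $(k,l)$ it is enough to check one nonzero $h$. We take $f_i=h_ig_i(a_i)$, where $h$ is the product of the differences over $k$ marked pairs in $A$ and $l$ marked pairs in $B$, all disjoint.

\smallskip
\emph{Case 1: $k=l=0$.} Lemma \ref{counts} gives $\Phi\ge0$. In a degenerate fibre $\omega\ge1/5$, and \eqref{use} finishes the case. Otherwise we may assume $\beta>0$, since $a$ is constant when $\beta=0$. Lemma \ref{slice}(c) gives $\mg(G)\le12(\beta/W)\var G$.

In every state, $s_1\le W$ and $s_1=2a_1-\delta_1\le2\alpha-\delta_2\le2\alpha+s_2'$. So we may take
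\[
\omega_0=\frac13\min\Bigl(\frac{s_2'+1}{2\alpha+s_2'+1},\ \frac{s_3'+1}{W+1}\Bigr).
\]
Since $a_1=r_1-r_2+a_2+b_1-b_2$ and $n_{21}=a_2+b_1$, the inequalities \eqref{means} give
\[
\alpha\le r_1-r_2+3\ee a_2\le C\Lambda(1+\ee s_2).
\]
Write $s_2=|\delta_2|+2\min(a_2,b_2)$. By \eqref{logconc}, $s_2+1\ge c(1+\ee s_2)$ with probability at least $5/6$. Since $b_3\le\beta$ and $\ee b_3\ge\beta/3$, we have $b_3\ge\beta/12$ with probability at least $3/11$. Both events hold with probability at least $1/10$. Hence $\ee\omega_0\ge c\beta/(\Lambda W)$, and \eqref{use} gives \eqref{goal}.

\smallskip
In the remaining cases $k+l\ge1$; put $\ve=(-1)^{k+l}$. Let $O_{ij}$ be the event that every marked pair has the colours $\{i,j\}$. Let $R_i$ be the event that $h_i\ne0$ and none of the $O$'s occurs. These six events are disjoint. On $O_{ij}$ we have $h_j=\ve h_i=\pm1$, and the third function vanishes. On $R_i$ only $h_i$ is nonzero. Therefore
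\begin{equation}\label{sos}
\Phi=\sum_{i<j}\ee\bigl[(g_i-\ve g_j)^2;O_{ij}\bigr]+\sum_i\ee[g_i^2;R_i]\ge0,
\end{equation}
and $\ee[G^2;O_{23}^c]\le\Phi$. It remains to bound $\mg$ at
\[
G_0:=\ii_{O_{23}}G=\ii_{O_{23}}h_2\,(g_2+\ve g_3).
\]

\smallskip
\emph{Case 2: $(k,l)=(1,0)$.} We show that $\ee[g_2^2+g_3^2;O_{23}]\le C\Phi$. Here $\ve=-1$, and $\pp(O_{ij}\mid a)$ is a constant multiple of $a_ia_j$. Note that
\[
4g_3^2\le3\sum_{i<j}(g_i+g_j)^2,
\]
and likewise for $g_2$. If $\alpha=2$, only the values $g_i(1)$ matter. Also $\pp(O_{23})$ is at most $\pp(O_{12})$ and $\pp(O_{13})$, because $r_1$ is the largest sum. The claim follows.

Let $\alpha\ge3$. When $a_3\le\alpha/2$, each product $a_ia_j$ is at least $a_1a_2a_3/(\alpha-a_3)$. Furthermore, as $n_{12}\ge N_{12}/2$ and $\alpha-a_3\ge2$,
\[
\ee(a_1a_2\mid\text{row }3)\ge\frac{\alpha-a_3-1}2\,\ee(a_2\mid\text{row }3)\ge\frac{\alpha-a_3}4\,\ee(a_2\mid\text{row }3).
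\]
Thus $\ee[g_3^2;O_{23},a_3\le\alpha/2]\le3\Phi$. The same holds with $2$ and $3$ exchanged. One of $a_2,a_3$ is always at most $\alpha/2$, and $g_2+g_3$ is controlled on $O_{23}$ by \eqref{sos}. This proves the claim.

\smallskip
\emph{Case 3: $k\ge1$ and $k+l\ge2$.} Condition on row $2$, and suppose that $O_{23}$ has positive conditional probability. There are $k$ marked columns of $A$ and $l$ of $B$ that do not have colour $2$. The event $O_{23}$ says that they all have colour $3$. That is, row $1$ has zeros in the first $k$ and ones in the other $l$.

Put $p=n_{13}-l\ge0$ and $q=n_{31}-k\ge0$. Changing to $1$ the colour of one of these columns in $A$ multiplies the probability of the pattern by $p/(q+1)$. For a column in $B$ the factor is $q/(p+1)$. Either new pattern implies $R_2$. If $l=0$, then $p\ge q+1$, since $n_{13}\ge n_{31}$. If $l\ge1$ and $p+q\ge1$, one of the two factors is at least $1/2$. If $p=q=0$, changing one column of each kind preserves the probability, and the new pattern implies $R_2$ unless $k=l=1$. So
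\[
\pp(R_2\mid\text{row }2)\ge\tfrac12\pp(O_{23}\mid\text{row }2),
\]
except when $k=l=1$ and $N_{13}=2$. The same holds for row $3$, except when $k=l=1$ and $N_{12}=2$.

If both exceptions occur at a point of $O_{23}$, then $s_1=0$ and $a_2=b_2=a_3=b_3=1$, so the fibre is degenerate. In that event $G_0$ lies in the range of $\Pi$, and $\mg(G_0)=0$. Otherwise each point of $O_{23}$ is covered by one of the two inequalities. Then \eqref{sos} gives $\ee[g_2^2+g_3^2;O_{23}]\le C\Phi$, as required.

\smallskip
\emph{Case 4: $k=0$ and $l\ge1$.} In a degenerate fibre this is Case 2 with $A$ and $B$ exchanged. Suppose that the fibre is not degenerate, and let $\ee'$ and $\var'$ refer to the law conditioned on $O_{23}$.

On each slice of $(2,3)$, the function $\ii_{O_{23}}h_2$ is either zero or a product of differences $z_y-z_{y'}$ with $y,y'\in B$. Hence $\mg$ vanishes on it, and we may subtract from $G_0$ any multiple of it. The resulting function is invariant under permutations of $A$. It changes sign under each of $l$ disjoint transpositions, so it has no component of degree less than $l$. By Lemma \ref{slice}(c),
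\begin{equation}\label{four}
\mg(G_0)\le\frac{12\beta}{Wl}\,\pp(O_{23})\,\var'(g_2+\ve g_3).
\end{equation}

Under the conditioned law, $a$ has the form \eqref{bessel} with $b_2,b_3$ replaced by $\tilde b_2=b_2-l$ and $\tilde b_3=b_3-l$. Apply the last part of Lemma \ref{counts} to the functions $0$, $g_2$, $\ve g_3$. We may take for $\omega_0$ the value of $(\tilde b_2+\tilde b_3+1)/(5(W+1))$ in the second copy.

Given $O_{23}$ and row $3$, the unmarked columns of $P_{12}$ carry $n_{21}$ zeros and $n_{12}-l$ ones of row $1$, uniformly placed. Since $n_{21}\le n_{12}$, it follows that $\ee'b_1\le\ee'\tilde b_2+l$. As $b_1+\tilde b_2+\tilde b_3=\beta-2l$, we get
\[
\ee'(\tilde b_2+\tilde b_3+1)\ge\max\Bigl(1,\frac{\beta-3l}2\Bigr)\ge\frac\beta{5l}.
\]
So \eqref{use} gives $\var'(g_2+\ve g_3)\le C(Wl/\beta)\var'(g_2-\ve g_3)$. Together with \eqref{four} and \eqref{sos}, this yields $\mg(G_0)\le C\Phi$.
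\end{proof}
\vskip.1in
\noindent{\bf Proof of Theorem \ref{abstract}$(i)$.}
Let $Q_{ij}$ be the identity minus the averaging over the slices of $(i,j)$, and put $H=\sum_{i<j}Q_{ij}$. Since switches connect $\Omega$, there is a function $u$ with $Hu=f-\ee f$.

For a triple $T$ of rows, let $H_T$ be the sum of its three projections $Q_{ij}$. Projections belonging to disjoint pairs commute, because the two pairs of rows are independent given the remaining rows and the column sums of each pair. Their product is therefore nonnegative. Expanding $H^2$, we get
\begin{equation}\label{bochner}
\var f=\|Hu\|^2\ge\sum_{i<j}\|Q_{ij}u\|^2+\sum_T\langle u,(H_T^2-H_T)u\rangle.
\end{equation}
On a fibre, $H_T=3-\Sigma$. It annihilates constants, and on mean zero functions Lemma \ref{three} gives
\[
H_T^2-H_T=(3-\Sigma)(2-\Sigma)\ge2-\Sigma\ge0.
\]
We claim that, with $V_x$ computed on the slice of $(i,j)$,
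\begin{equation}\label{gain}
\sum_{i<j}\ee\sum_{x\in P_{ij}}\Gamma_{ij}(x)V_x(u)\le C\Lambda\var f.
\end{equation}

The term $1$ in $\Gamma_{ij}(x)$ is covered by Lemma \ref{slice}(a) and the first sum in \eqref{bochner}.

The contribution of a witness $k<i$ is covered by Lemma \ref{three} on the fibres of $(k,i,j)$, since $A\cap P_{23}$ is the set of pool columns where row $k$ vanishes. In a degenerate fibre, witnesses occur only on slices where $\Pi$ vanishes, so the lemma covers these too. Witnesses $k>j$ are handled by complementation.

Now let $k$ be tied to $(i,j)$. The fibre is degenerate, and any of its rows may be called row $1$. Lemma \ref{three} then controls $\|(Q_{ij}-\Pi)u\|^2$, where on the slice $\Pi$ depends only on the type of $k$. The three types give three lines at mutual angles $\pi/3$ in the plane $\mh_2(P_{ij})$. So the sum of their projections is at most $\frac32Q_{ij}$. The sum of $Q_{ij}-\Pi$ over the tied rows is therefore at least $\frac32t_{ij}Q_{ij}$. This covers the term $t_{ij}$.

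Each triple has been used a bounded number of times, which proves \eqref{gain}. Finally, by Lemma \ref{slice}(a) and Cauchy--Schwarz,
\begin{align*}
\var f&=\sum_{i<j}\langle Q_{ij}f,Q_{ij}u\rangle\le\sum_{i<j}\ee\sum_{x\in P_{ij}}\sqrt{U_x(f)V_x(u)}\\
&\le\Bigl(\sum_{i<j}\ee\sum_{x\in P_{ij}}\frac{U_x(f)}{\Gamma_{ij}(x)}\Bigr)^{1/2}(C\Lambda\var f)^{1/2}.
\end{align*}
Bound $U_x(f)$ by Lemma \ref{slice}(b). A transposition of two pool columns acts nontrivially only when one is inverted and the other aligned, and the two possibilities contribute equally. This gives the stated inequality.\hfill$\Box$

\end{document}
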